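# Finite-rank approximation and a short proof of the density of cylinder functions on the Hellinger–Kantorovich space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dello Schiavo and Sodini proved that smooth cylinder functions are dense in energy in the Sobolev spaces over the Hellinger–Kantorovich space of a complete Riemannian manifold, and that these spaces are Hilbert. We give an elementary proof. We approximate the identity of the space of measures by almost contractive affine maps of finite rank, and then mollify in finitely many variables. The construction uses only explicit transport plans and does not involve the reference measure. We also give a short proof of their second main theorem, on the Dirichlet form of the infinite-dimensional Lebesgue measure.

## 1. Introduction

### Setting

Let $M$ be a smooth, connected, complete Riemannian manifold without boundary, with distance $d$ and volume measure $\mathrm{vol}$. Let $\mathcal M$ be the set of finite nonnegative Borel measures on $M$. Write $\mu(f)=\int f\,d\mu$ and $m(\mu)=\mu(M)$.

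For $(x,r),(y,s)\in M\times[0,\infty)$ put
$$
c=2\sin\frac{d(x,y)\wedge\pi}{2},\qquad a=|r-s|,\qquad b=\sqrt{rs}\,c,\qquad D=\sqrt{a^2+b^2}.
$$
Thus $D^2=r^2+s^2-2rs\cos(d(x,y)\wedge\pi)$. A *plan* from $\mu$ to $\sigma$ is a finite Borel measure $\alpha$ on $(M\times[0,\infty))^2$ such that
$$
\int r^2f(x)\,d\alpha=\mu(f),\qquad \int s^2f(y)\,d\alpha=\sigma(f)\qquad\text{for all }f\in C_b(M).
$$
The Hellinger–Kantorovich distance is defined by $\mathsf{HK}(\mu,\sigma)^2=\inf_\alpha\int D^2\,d\alpha$. It is a complete separable metric on $\mathcal M$ and induces weak convergence [LMS, §7]. This is the only theorem about $\mathsf{HK}$ that we use. A plan from $\mu$ to $0$ has $s=0$ a.e., so $\mathsf{HK}(\mu,0)^2=m(\mu)$. Hence the bounded sets are those of bounded mass.

The algebra $\mathcal F$ of *cylinder functions* consists of the functions
$$
u(\mu)=F(\mu(f_0),\dots,\mu(f_N)),\qquad F\in C_c^\infty(\mathbb R^{N+1}),\quad f_0=1,\quad f_1,\dots,f_N\in C_c^\infty(M).
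$$
This is the class $\mathcal F^{\infty,\infty}_{c,c}\mathcal C^\infty_c$ of [DS1]. Set
$$
u'_\mu=\sum_{i=0}^N\partial_iF(\mu(f_0),\dots,\mu(f_N))\,f_i,\qquad
\langle f,g\rangle_\mu=\int(\nabla f\cdot\nabla g+4fg)\,d\mu,
$$
and $\|f\|_\mu^2=\langle f,f\rangle_\mu$. Since $u'_\mu(x)=\partial_s|_{s=0+}u(\mu+s\delta_x)$, the function $u'_\mu$ does not depend on the representation of $u$.

Let $Q$ be a Borel measure on $\mathcal M$ that is finite on bounded sets. Its *canonical form* is
$$
\mathcal E(u,v)=\int\langle u'_\mu,v'_\mu\rangle_\mu\,Q(d\mu),\qquad \mathcal E(u)=\mathcal E(u,u),\qquad u,v\in\mathcal F.
$$

The asymptotic Lipschitz constant is $\operatorname{lip}u(\mu)=\inf_{r>0}\operatorname{Lip}(u;B(\mu,r))$. For $1\le p<\infty$ and $u\in L^p(Q)$, the *Cheeger energy* is
$$
\mathrm{Ch}_p(u)=\inf\ \liminf_n\int(\operatorname{lip}g_n)^p\,dQ .
$$
As in [DS1], the infimum is over sequences of bounded Lipschitz functions with $g_n\to u$ locally in measure. By Theorem B below, requiring convergence in $L^p$ gives the same functional. As on any metric measure space, $\mathrm{Ch}_p^{1/p}$ is a lower semicontinuous extended seminorm on $L^p$. So $H^{1,p}(Q)=\{\mathrm{Ch}_p<\infty\}$ is a Banach space with norm $(\|u\|_p^p+\mathrm{Ch}_p(u))^{1/p}$.

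### Results

**Theorem A.** *Let $u:\mathcal M\to\mathbb R$ be Lipschitz with bounded support. There are $u_n\in\mathcal F$, supported in a common bounded set and with $|u_n|+\operatorname{lip}u_n$ uniformly bounded, such that*
$$
u_n(\mu)\to u(\mu)\quad\text{and}\quad\limsup_n\operatorname{lip}u_n(\mu)\le\operatorname{lip}u(\mu)\qquad\text{for every }\mu\in\mathcal M .
$$

**Theorem B.** *Let $Q$ be finite on bounded sets and let $1\le p<\infty$. For every $u\in H^{1,p}(Q)$ there are $u_n\in\mathcal F$ with*
$$
u_n\to u\ \text{ in }L^p(Q),\qquad \int(\operatorname{lip}u_n)^p\,dQ\to\mathrm{Ch}_p(u).
$$
*Moreover, $H^{1,2}(Q)$ is a Hilbert space and $\mathcal F$ is norm dense in it.*

For the next theorem, let $\nu=\rho\,\mathrm{vol}$ be a probability measure with $\rho$ continuous and positive, and let $\theta,\beta>0$. Let $\mathcal D$ be the Dirichlet–Ferguson law with parameter $\beta\nu$, recalled in Section 5. Define $Q$ by
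$$
\int u\,dQ=\frac1{\Gamma(\theta)}\int\!\!\int_0^\infty u(t\eta)\,t^{\theta-1}\,dt\,\mathcal D(d\eta).\tag{1}
$$
For $\beta=\theta$ this is the infinite-dimensional Lebesgue measure $\mathcal L_{\theta,\nu}$ of [TVY]. The product formula in the introduction of [DS1] is written with $\beta=1$. We allow any $\beta$ so as to cover both.

**Theorem C.** *For the measure (1), the form $(\mathcal E,\mathcal F)$ is densely defined and closable on $L^2(Q)$, and its closure is $(\mathrm{Ch}_2,H^{1,2}(Q))$. The closure is a conservative, quasi-regular, strongly local Dirichlet form, properly associated with a Hunt diffusion on $\mathcal M$. It is recurrent if $\theta\le1$ and transient if $\theta>1$.*

### Previous work and what is new

The two main theorems of Dello Schiavo and Sodini [DS1, Theorems 1.1 and 1.2] are Theorem B for $p=2$ and Theorem C for smooth $\rho$. Their density statement assumes $\int e^{-tm}dQ<\infty$ for all $t>0$, which implies finiteness on bounded sets.

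To my knowledge theirs is the only existing proof. The survey [FS] and the sequel [DS2] both rely on it. Hilbertianity for all reference measures is also known for spaces with curvature bounds [NPS], but no curvature bound is assumed here. For related results on BV functions see [PS].

The density proof in [DS1] extends the method of Fornasier, Savaré and Sodini [FSS]. It uses:

- a density criterion proved with the Hopf–Lax semigroup;
- an auxiliary Gaussian Hellinger–Kantorovich distance and its duality theory;
- regularity, uniqueness and stability of optimal potentials on $\mathbb R^d$;
- the structure of absolutely continuous curves of measures, and the Nash embedding theorem;
- further approximations to reach smooth functions and infinite measures.

The proof below uses none of these tools. Its new ingredient is Proposition 4, a metric approximation property for $(\mathcal M,\mathsf{HK})$. We smooth a measure, add a thin uniform layer of mass, and discretise the smoothing kernel. The layer absorbs the discretisation error, at a cost bounded by the Hellinger distance. This gives the pointwise Theorem A, which also appears to be new. Theorem B follows by truncation and Fatou's lemma.

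For Theorem C, [DS1] introduces a second class of cylinder functions, computes generators on it, and intertwines the form with that of a squared Bessel process. We replace this with the closedness of weak derivatives on $(0,\infty)\times M$ and three one-dimensional estimates.

Several ideas are borrowed. Pasqualetto [P] derived the analogues of Theorems A and B on Banach spaces from the linear metric approximation property, and we follow that scheme. Mou and Zhang [MZ] mollify the weights of a discretised measure in the $W_1$ setting; see also [CM] for $W_2$. Smoothing by averaging maps close to the identity goes back to de Rham [dR]. Proving closability by disintegration is a classical method, see [R, §6.3], and the one-atom formula for the energy appears in [DS1]. Our compactness argument is a variant of those in [RS] and [S].

## 2. The slope of a cylinder function

The sum of two plans is a plan, so
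$$
\mathsf{HK}(\mu+\mu',\sigma+\sigma')^2\le\mathsf{HK}(\mu,\sigma)^2+\mathsf{HK}(\mu',\sigma')^2.\tag{2}
$$
Let $h,h'\ge0$ be bounded Borel functions vanishing outside a compact set $B$. The image of $\mathrm{vol}|_B$ under $x\mapsto(x,\sqrt{h(x)},x,\sqrt{h'(x)})$ is a plan, so
$$
\mathsf{HK}(h\,\mathrm{vol},h'\,\mathrm{vol})^2\le\int_B\big(\sqrt h-\sqrt{h'}\big)^2\,d\mathrm{vol}.\tag{3}
$$
We also record two pointwise facts. Writing $d=d(x,y)$,
$$
c\le d\le\min(2c,\ c+c^2)\qquad\text{if }d\le\pi,\tag{4}
$$
$$
|sf(y)-rf(x)|\le a+\sqrt{rs}\,|f(y)-f(x)|\qquad\text{if }|f|\le1.\tag{5}
$$
The upper bounds in (4) follow from $c\ge2d/\pi$ and $c\ge d-d^3/24$. Inequality (5) follows from $\min(r,s)\le\sqrt{rs}$.

Let $\|f\|_{C^2}$ be the largest of the suprema of $|f|$, $|\nabla f|$ and $|\operatorname{Hess}f|$.

**Lemma 1.** *For $f\in\mathbb R+C_c^\infty(M)$ and $\mu,\sigma\in\mathcal M$,*
$$
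|\sigma(f)-\mu(f)|\le\|f\|_\mu\,\mathsf{HK}(\mu,\sigma)+7\|f\|_{C^2}\,\mathsf{HK}(\mu,\sigma)^2.\tag{6}
$$
*In particular, if $\mu$ and $\sigma$ have mass at most $R$, then*
$$
|\sigma(f)-\mu(f)|\le17\sqrt R\,\|f\|_{C^2}\,\mathsf{HK}(\mu,\sigma).\tag{7}
$$

*Proof.* We may assume $\|f\|_{C^2}=1$. For all $x,y$,
$$
|f(y)-f(x)|\le2c,\qquad |f(y)-f(x)|\le|\nabla f(x)|\,c+3c^2.
$$
If $d\le\pi$, this follows from (4) and Taylor's formula along a minimising geodesic. If $d>\pi$, it holds because $c=2$.

By (5) and the first bound, $|sf(y)-rf(x)|\le a+2b\le3D$. Also $\sqrt{rs}\le r+D$. Now use the identity
$$
s^2f(y)-r^2f(x)=(s-r)\big(sf(y)+rf(x)\big)+rs\big(f(y)-f(x)\big).
$$
It gives
$$
\begin{aligned}
|s^2f(y)-r^2f(x)|&\le a\big(2r|f(x)|+3D\big)+(r+D)\,b\,|\nabla f(x)|+3b^2\\
&\le r\sqrt{4f(x)^2+|\nabla f(x)|^2}\;D+7D^2 .
\end{aligned}
$$
Integrate against a plan, apply Cauchy–Schwarz and take the infimum. This proves (6). For (7), use $\|f\|_\mu\le\sqrt{5R}$ and $\mathsf{HK}(\mu,\sigma)\le2\sqrt R$. ∎

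**Lemma 2.** *Every $u\in\mathcal F$ is Lipschitz with bounded support, and $\operatorname{lip}u(\mu)=\|u'_\mu\|_\mu$.*

*Proof.* By (7), $u$ is Lipschitz on bounded sets. It is bounded and has bounded support, so it is Lipschitz.

Fix $\mu$ and put $f=u'_\mu$. As $\sigma,\sigma'\to\mu$, the continuity of $\nabla F$ and (7) give
$$
u(\sigma')-u(\sigma)=\sigma'(f)-\sigma(f)+o(\mathsf{HK}(\sigma,\sigma')).
$$
Since $\|f\|_\sigma\to\|f\|_\mu$, (6) yields $\operatorname{lip}u(\mu)\le\|f\|_\mu$.

For the converse, take $t>0$ small. The image of $\mu$ under
$$
x\mapsto\big(x,\ 1,\ \exp_x(t\nabla f(x)),\ 1+2tf(x)\big)
$$
is a plan from $\mu$ to a measure $\mu_t$. Its cost is at most $t^2\int\big(4f^2+(1+2tf)|\nabla f|^2\big)d\mu$. Hence $\mathsf{HK}(\mu,\mu_t)\le t\|f\|_\mu+o(t)$. On the other hand $\frac{d}{dt}\big|_{t=0}\mu_t(f_i)=\langle f,f_i\rangle_\mu$, so $u(\mu_t)-u(\mu)=t\|f\|_\mu^2+o(t)$. Therefore $\operatorname{lip}u(\mu)\ge\|f\|_\mu$. ∎

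## 3. Finite-rank approximation of the identity

We first construct a substitute for convolution on $M$.

**Lemma 3.** *For $\varepsilon\in(0,1)$ there are kernels $0\le k_\varepsilon\in C_c^\infty(M\times M)$ such that the map*
$$
K_\varepsilon\mu=\mu(k_\varepsilon(\cdot,y))\,\mathrm{vol}(dy)
$$
*is $(1+5\varepsilon)$-Lipschitz on $\mathcal M$, and $K_\varepsilon\mu\to\mu$ as $\varepsilon\to0$ for every $\mu$.*

*Proof.* Fix $o\in M$. Since $M$ is complete, there is a cutoff $\chi\in C_c^\infty(M;[0,1])$ with $\chi=1$ on $B(o,1/\varepsilon)$ and $|\nabla\chi|\le\varepsilon$. Choose smooth compactly supported vector fields $X_1,\dots,X_J$ that span $T_xM$ at each $x\in\operatorname{supp}\chi$. Set
$$
\psi_z(x)=\exp_x\Big(\sum_jz_jX_j(x)\Big),\qquad z\in\mathbb R^J.
$$
These maps equal the identity outside a fixed compact set. Also $\psi_0=\mathrm{id}$ and $\partial_{z_j}\psi_z(x)|_{z=0}=X_j(x)$. By compactness there is an open ball $Z$ around $0$ such that:

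- for $z\in Z$, the map $\psi_z$ is $(1+\varepsilon)$-Lipschitz and moves points by at most $\varepsilon$;
- the map $\Psi(x,z)=(x,\psi_z(x))$ is a submersion at every point of $\operatorname{supp}\chi\times Z$.

Let $\kappa\in C_c^\infty(Z)$ be a probability density. The image under $\Psi$ of $\chi(x)^2\kappa(z)\,\mathrm{vol}(dx)\,dz$ has a density $0\le k_\varepsilon\in C_c^\infty(M\times M)$. Indeed, a submersion is a projection in suitable local coordinates, so this follows from a partition of unity and Fubini's theorem. For $f\in C_b(M)$ we obtain
$$
\int f(y)k_\varepsilon(x,y)\,\mathrm{vol}(dy)=\chi(x)^2\int f(\psi_z(x))\,\kappa(z)\,dz
$$
for almost every $x$, and then for every $x$ by continuity. Thus
$$
(K_\varepsilon\mu)(f)=\iint\chi(x)^2f(\psi_z(x))\,\mu(dx)\,\kappa(z)\,dz.\tag{8}
$$
By dominated convergence, $K_\varepsilon\mu\to\mu$ weakly.

For the Lipschitz bound, apply each of the following maps to both points $(x,r)$ and $(y,s)$.

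- The map $(x,r)\mapsto(x,\chi(x)r)$ multiplies $D$ by at most $1+2\varepsilon$. If $d\le\pi$, then $b$ does not increase, and $a$ increases by at most $2\varepsilon b$ by (4) and (5). If $d>\pi$, then $D=r+s$ does not increase.
- The map $(x,r)\mapsto(\psi_z(x),r)$ multiplies $D$ by at most $1+\varepsilon$. This is because $c$ is a concave nondecreasing function of $d$ vanishing at $0$.

So their composition $T_z(x,r)=(\psi_z(x),\chi(x)r)$ multiplies $D$ by at most $1+5\varepsilon$. If $\alpha$ is a plan from $\mu$ to $\sigma$, then by (8)
$$
\int(T_z\times T_z)_\#\alpha\;\kappa(z)\,dz
$$
is a plan from $K_\varepsilon\mu$ to $K_\varepsilon\sigma$. Its cost is at most $(1+5\varepsilon)^2$ times that of $\alpha$. ∎

**Proposition 4.** *Let $R>0$ and $\varepsilon\in(0,1)$. There are $\delta>0$, nonnegative $f_1,\dots,f_N\in C_c^\infty(M)$ and $\lambda_1,\dots,\lambda_N\in\mathcal M$ such that the maps*
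$$
P_\tau\mu=\sum_{i=1}^N\big(\mu(f_i)+\tau_i\big)\lambda_i,\qquad\tau\in[\delta,2\delta]^N,
$$
*satisfy, for all $\mu,\sigma$ of mass at most $R$,*
$$
\mathsf{HK}(P_\tau\mu,P_\tau\sigma)\le(1+6\varepsilon)\,\mathsf{HK}(\mu,\sigma),\qquad\mathsf{HK}(P_\tau\mu,K_\varepsilon\mu)\le2\varepsilon.
$$

*Proof.* Write $k=k_\varepsilon$. Take a closed ball $B\subset M$ of positive radius with $\operatorname{supp}k\subset B\times B$. Put $\delta=\varepsilon^2/\mathrm{vol}(B)$, and choose $\gamma>0$ so small that
$$
\gamma R\le\frac\delta2,\qquad \frac{\mathrm{vol}(B)}{2\delta}\,\big(17\sqrt R\,\gamma\big)^2\le\varepsilon^2.
$$
The map $y\mapsto k(\cdot,y)$ is continuous for the norm $\|\cdot\|_{C^2}$, and $B$ is compact. So there is a finite Borel partition $A_1,\dots,A_N$ of $B$, with points $y_i\in A_i$, such that $f_i=k(\cdot,y_i)$ satisfies
$$
\|f_i-k(\cdot,y)\|_{C^2}\le\gamma\qquad\text{for all }y\in A_i.
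$$
Let $\lambda_i=\mathrm{vol}|_{A_i}$ and fix $\tau$. Then
$$
P_\tau\mu=K_\varepsilon\mu+h_\mu\,\mathrm{vol},\tag{9}
$$
where $h_\mu(y)=\tau_i+\mu\big(f_i-k(\cdot,y)\big)$ for $y\in A_i$, and $h_\mu=0$ outside $B$.

Let $\mu,\sigma$ have mass at most $R$. On $B$, both $h_\mu$ and $h_\sigma$ take values in $[\delta/2,3\delta]$. By (7), $|h_\mu-h_\sigma|\le17\sqrt R\,\gamma\,\mathsf{HK}(\mu,\sigma)$. Hence (3) gives
$$
\mathsf{HK}(h_\mu\mathrm{vol},h_\sigma\mathrm{vol})^2\le\int_B\frac{(h_\mu-h_\sigma)^2}{2\delta}\,d\mathrm{vol}\le\varepsilon^2\,\mathsf{HK}(\mu,\sigma)^2 .
$$
Also $\mathsf{HK}(h_\mu\mathrm{vol},0)^2\le3\delta\,\mathrm{vol}(B)=3\varepsilon^2$. Both claims now follow from (9), (2) and Lemma 3. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** Choose $R>0$ and $\zeta\in C_c^\infty((-R,R);[0,1])$ with $\zeta(m)=1$ on $\operatorname{supp}u$. Given $\varepsilon\in(0,1)$, take the maps $P_\tau$ of Proposition 4 and a probability density $\omega\in C_c^\infty((\delta,2\delta)^N)$. Define
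$$
w_\varepsilon(\mu)=\int u(P_\tau\mu)\,\omega(\tau)\,d\tau,\qquad u_\varepsilon=\zeta(m)\,w_\varepsilon .
$$
Then $w_\varepsilon(\mu)=G(\mu(f_1),\dots,\mu(f_N))$, where
$$
G(t)=\int_{[0,\infty)^N}u\Big(\sum_is_i\lambda_i\Big)\,\omega(s-t)\,ds
$$
is smooth on $\mathbb R^N$. The numbers $\mu(f_i)$ are bounded on $\{m\le R\}$. So $G$ can be cut off to have compact support without changing $u_\varepsilon$, and $u_\varepsilon\in\mathcal F$.

Near any point with $m\ge R$, both $u_\varepsilon$ and $u$ vanish. Fix $\mu$ with $m(\mu)<R$, and put
$$
r_\varepsilon=\mathsf{HK}(K_\varepsilon\mu,\mu)+3\varepsilon .
$$
Then $r_\varepsilon\to0$ by Lemma 3. By Proposition 4, on a small ball around $\mu$ all the maps $P_\tau$ are $(1+6\varepsilon)$-Lipschitz and take values in $B(\mu,r_\varepsilon)$. Averaging over $\tau$ gives
$$
|w_\varepsilon(\mu)-u(\mu)|\le\operatorname{Lip}(u)\,r_\varepsilon,\qquad
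\operatorname{lip}w_\varepsilon(\mu)\le(1+6\varepsilon)\operatorname{Lip}(u;B(\mu,r_\varepsilon)).
$$
In particular $u_\varepsilon(\mu)\to\zeta(m(\mu))u(\mu)=u(\mu)$. By the product rule and Lemma 2,
$$
\operatorname{lip}u_\varepsilon\le\operatorname{lip}w_\varepsilon+2\sqrt m\,|\zeta'(m)|\,|w_\varepsilon|\qquad\text{on }\{m<R\}.
$$
The last term tends to $2\sqrt m\,|\zeta'(m)|\,|u|$. This is zero, because $\zeta'=0$ wherever $\zeta=1$. Hence $\limsup_{\varepsilon\to0}\operatorname{lip}u_\varepsilon(\mu)\le\operatorname{lip}u(\mu)$. The uniform bounds follow from the same inequalities and $|w_\varepsilon|\le\sup|u|$. ∎

**Proof of Theorem B.** Let $u\in H^{1,p}(Q)$ and $\varepsilon>0$. We find $v\in\mathcal F$ with
$$
\|v-u\|_p<\varepsilon,\qquad\|\operatorname{lip}v\|_p<\mathrm{Ch}_p(u)^{1/p}+\varepsilon.\tag{10}
$$
By Theorem A, dominated convergence and the reverse Fatou lemma, it is enough to find a Lipschitz $v$ with bounded support satisfying (10).

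Take bounded Lipschitz functions $g_n\to u$ locally in measure, with $\|\operatorname{lip}g_n\|_p\le\mathrm{Ch}_p(u)^{1/p}+\varepsilon/2$. For $L>0$, let $g^L$ denote the truncation of a function $g$ at $\pm L$. Let $\xi_L=1\wedge(2-\sqrt m/L)^+$, which is $1/L$-Lipschitz. Then
$$
\operatorname{lip}(\xi_Lg_n^L)\le\operatorname{lip}g_n+L^{-1}|g_n^L|\,\mathbf 1_{\{m\le4L^2\}} .
$$
The set $\{m\le4L^2\}$ has finite measure, so $g_n^L\to u^L$ in $L^p$ on it. Thus $\xi_Lg_n^L\to\xi_Lu^L$ in $L^p(Q)$, and the norm of the last term above has limit at most $\|u\|_p/L$. Also $\xi_Lu^L\to u$ in $L^p(Q)$ as $L\to\infty$. So $v=\xi_Lg_n^L$ satisfies (10) if we take $L$ large and then $n$ large.

Letting $\varepsilon\to0$ gives $u_n\in\mathcal F$ with $u_n\to u$ in $L^p$ and $\limsup_n\|\operatorname{lip}u_n\|_p^p\le\mathrm{Ch}_p(u)$. The matching lower bound holds by the definition of $\mathrm{Ch}_p$.

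Now let $p=2$. By Lemma 2, $\|\operatorname{lip}u\|_2^2=\mathcal E(u)$ is a quadratic form on $\mathcal F$. Approximating $u,v\in H^{1,2}(Q)$ as above gives
$$
\mathrm{Ch}_2(u+v)+\mathrm{Ch}_2(u-v)\le2\,\mathrm{Ch}_2(u)+2\,\mathrm{Ch}_2(v).
$$
Applying this to the pair $u+v$, $u-v$ gives the reverse inequality. So the parallelogram law holds and $H^{1,2}(Q)$ is a Hilbert space. Finally, by lower semicontinuity,
$$
\limsup_n\mathrm{Ch}_2(u_n-u)\le\limsup_n\big[2\,\mathcal E(u_n)+2\,\mathrm{Ch}_2(u)-\mathrm{Ch}_2(u_n+u)\big]\le0 .
$$
So $u_n\to u$ in norm. ∎

*Remark.* For $p>1$, density in energy is also phrased in [DS1] as strong $L^p$ convergence of $\operatorname{lip}u_n$ to the minimal relaxed gradient $|Du|_\star$. This follows at once. Recall that $|Du|_\star$ is the unique relaxed gradient of least norm, and that this norm is $\mathrm{Ch}_p(u)^{1/p}$. Every weak limit point of $\operatorname{lip}u_n$ is a relaxed gradient of at most that norm, so it equals $|Du|_\star$. Since the norms converge, the convergence is strong.

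## 5. Proof of Theorem C

### Classical facts used

Let $(s_i,x_i)$ be a Poisson process on $\Omega=(0,\infty)\times M$ with intensity $\beta s^{-1}e^{-s}ds\,\nu(dx)$. Let $\mathcal G$ be the law of the gamma random measure $\mu=\sum_is_i\delta_{x_i}$. Under $\mathcal G$, the mass $m$ has density $t^{\beta-1}e^{-t}/\Gamma(\beta)$ and is independent of $\mu/m$, whose law is $\mathcal D$ [TVY]. Comparing with (1),
$$
Q=q(m)\,\mathcal G,\qquad q(t)=\frac{\Gamma(\beta)}{\Gamma(\theta)}\,t^{\theta-\beta}e^t.
$$
The Mecke equation for Poisson processes [LP, Theorem 4.1] therefore gives, for Borel $\Phi\ge0$,
$$
\iint\Phi(\mu,x)\,\mu(dx)\,Q(d\mu)=\int_{\mathcal M\times\Omega}\Phi(\mu+s\delta_x,x)\,d\Lambda,\tag{11}
$$
where
$$
d\Lambda=\beta\,q(m(\mu)+s)\,e^{-s}\rho(x)\;ds\,\mathrm{vol}(dx)\,\mathcal G(d\mu).
$$

We use the following textbook facts about a symmetric Dirichlet form $\mathcal E$ with domain $H\subset L^2(Q)$, on a Polish space with a $\sigma$-finite measure $Q$.

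**(D1)** Suppose that the continuous functions in $H$ are dense in $H$, and that countably many of them separate points. Suppose also that there are increasing compact sets $S_l$ such that the functions vanishing a.e. outside some $S_l$ are dense in $H$. Then $\mathcal E$ is quasi-regular [MR, Definition IV.3.1].

**(D2)** Let $u_n\in H$ satisfy $0\le u_n\le1$ and $u_n\to1$ a.e. If $\mathcal E(u_n,v)\to0$ for all $v\in H\cap L^1$, the form is conservative. If $\mathcal E(u_n)\to0$, it is recurrent [FOT, Theorems 1.6.6 and 1.6.3].

**(D3)** If some bounded integrable $g>0$ satisfies $\int|v|g\,dQ\le\mathcal E(v)^{1/2}$ for all $v\in H$, the form is transient [FOT, Theorem 1.5.1].

**(D4)** A quasi-regular local form is properly associated with a special standard process whose paths are continuous up to the lifetime [MR, Theorems IV.3.5 and V.1.11].

### Step 1. Closability, identification and strong locality

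Lipschitz functions with bounded support are dense in $L^2(Q)$. By Theorem A, so is $\mathcal F$.

For a Borel function $u$ on $\mathcal M$, put $\hat u_\mu(s,x)=u(\mu+s\delta_x)$. Let $\widehat\nabla=(2\partial_s,\ s^{-1}\nabla_x)$ on $\Omega$. If $u\in\mathcal F$, then $\hat u_\mu$ is smooth, and the chain rule gives
$$
\widehat\nabla\hat u_\mu(s,x)=(2f(x),\nabla f(x)),\qquad\text{where } f=u'_{\mu+s\delta_x}.
$$
So (11) gives
$$
\|u\|_2^2=\int\frac{\hat u_\mu(s,x)^2}{m(\mu)+s}\,d\Lambda,\qquad
\mathcal E(u,v)=\int\widehat\nabla\hat u\cdot\widehat\nabla\hat v\;d\Lambda.\tag{12}
$$
The first identity holds for all Borel $u$, and the second for $u,v\in\mathcal F$.

Let $u_n\in\mathcal F$ be $\mathcal E$-Cauchy with $u_n\to u$ in $L^2(Q)$. Then $\widehat\nabla\hat u_n$ converges in $L^2(\Lambda)$ to some $W$. For fixed $\mu$, all the weights in (12) are continuous and positive on $\Omega$. Hence, along a subsequence and for $\mathcal G$-a.e. $\mu$,
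$$
(\hat u_n)_\mu\to\hat u_\mu\quad\text{and}\quad\widehat\nabla(\hat u_n)_\mu\to W(\mu,\cdot)\qquad\text{in }L^2_{\rm loc}(\Omega).
$$
Therefore $\hat u_\mu\in W^{1,2}_{\rm loc}(\Omega)$, and $W(\mu,\cdot)=\widehat\nabla\hat u_\mu$ in the weak sense. If $u=0$, then $W=0$, so the form is closable. The same argument shows that (12) holds, with weak derivatives, for the closure $\bar{\mathcal E}$.

Extend $\bar{\mathcal E}$ by $+\infty$ outside its domain. It is lower semicontinuous on $L^2(Q)$, so Theorem B and Lemma 2 give $\bar{\mathcal E}\le\mathrm{Ch}_2$. Conversely, each $u$ in its domain is an $L^2$ limit of $u_n\in\mathcal F$ with $\|\operatorname{lip}u_n\|_2^2=\mathcal E(u_n)\to\bar{\mathcal E}(u)$. Hence $\bar{\mathcal E}=\mathrm{Ch}_2$. From now on we write $\mathcal E$ for this form and $H=H^{1,2}(Q)$ for its domain.

If $\phi:\mathbb R\to\mathbb R$ is $1$-Lipschitz and $\phi(0)=0$, then $\mathrm{Ch}_2(\phi\circ u)\le\mathrm{Ch}_2(u)$ directly from the definition. So $\mathcal E$ is a Dirichlet form.

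Suppose $u,v\in H$ and $(u-C)v=0$ a.e. for a constant $C$. By (12), $(\hat u-C)\hat v=0$ holds $\Lambda$-a.e. The gradient of a $W^{1,2}_{\rm loc}(\Omega)$ function vanishes a.e. on each level set. So $\widehat\nabla\hat u\cdot\widehat\nabla\hat v=0$ a.e., and $\mathcal E(u,v)=0$. This is strong locality.

### Step 2. Quasi-regularity

The algebra $\mathcal F$ is dense in $H$ and consists of continuous functions. It contains a countable family separating points: multiply cutoffs in $m$ by the functions $\mu\mapsto\mu(f_j)$, with $(f_j)$ uniformly dense in $C_c^\infty(M)$. It remains to find the compact sets in (D1).

Let $(\sigma_j)$ be dense in $\mathcal M$, and put
$$
d_n=1\wedge\min_{j\le n}\mathsf{HK}(\cdot,\sigma_j),\qquad g_n=e^{-m}d_n.
$$
The $g_n$ are bounded and Lipschitz, and they decrease to $0$. Both $g_n$ and $\operatorname{lip}g_n$ are at most $(1+2\sqrt m)e^{-m}$, which is in $L^2(Q)$. So $(g_n)$ is bounded in $H$ and tends to $0$ in $L^2$, hence weakly in $H$. By Mazur's lemma there are finite convex combinations $v_j$ of the $g_n$ with $\|v_j\|_H\le2^{-j}$.

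The pointwise sum $V=\sum_jv_j$ is lower semicontinuous and belongs to $H$. So the sets
$$
S_l=\{V\le l,\ m\le l\}
$$
are closed. For every $J$, monotonicity of $(g_n)$ gives $V\ge Jg_n$ for large $n$, and then $d_n\le le^l/J$ on $S_l$. Thus $S_l$ is totally bounded, hence compact.

Let $u\in\mathcal F$. Each function $(u-V/n)^+$ vanishes outside some $S_l$. These functions are bounded in $H$ and tend to $u^+$ in $L^2$, hence weakly in $H$. The same applies to $-u$. So the linear space of functions vanishing outside some $S_l$ is weakly dense in $H$, and therefore dense.

### Step 3. Conservativeness, recurrence and transience

For $v\in\mathcal F$ and a probability measure $\eta$ we have $\partial_tv(t\eta)=\eta(v'_{t\eta})$. Together with (1) this gives, for $\phi\in C_c^\infty([0,\infty))$,
$$
\mathcal E(\phi(m),v)=\frac4{\Gamma(\theta)}\int\!\!\int_0^\infty t^\theta\phi'(t)\,\partial_tv(t\eta)\,dt\,\mathcal D(d\eta).\tag{13}
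$$
By Jensen's inequality it also gives
$$
\mathcal E(v)\ge\frac4{\Gamma(\theta)}\int\!\!\int_0^\infty t^\theta\,|\partial_tv(t\eta)|^2\,dt\,\mathcal D(d\eta).\tag{14}
$$
Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Below, $C$ depends only on $\zeta$ and $\theta$.

*Conservativeness.* Integrate (13) by parts in $t$. There is no boundary term, since $\theta>0$. We get
$$
\mathcal E(\phi(m),v)=-4\int\big(m\phi''(m)+\theta\phi'(m)\big)\,v\,dQ,
$$
and this extends to all $v\in H$ by density. For $u_n=\zeta(m/n)$ and $v\in H\cap L^1$ it yields $|\mathcal E(u_n,v)|\le C\|v\|_1/n$. Apply (D2).

*Recurrence for $\theta\le1$.* Let $u_n=\zeta(n^{-1}\log(1+m))$. Since $t^\theta\le1+t$, (13) gives
$$
\mathcal E(u_n)\le\frac C{n^2}\int_0^{e^{2n}-1}\frac{dt}{1+t}=\frac{2C}n .
$$
Apply (D2).

*Transience for $\theta>1$.* For $v\in\mathcal F$ we have $v(t\eta)=-\int_t^\infty\partial_sv(s\eta)\,ds$. By Cauchy–Schwarz,
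$$
t^{\theta-1}v(t\eta)^2\le\frac1{\theta-1}\int_0^\infty s^\theta|\partial_sv(s\eta)|^2\,ds.
$$
Integrate against $\Gamma(\theta)^{-1}e^{-t}dt\,\mathcal D(d\eta)$ and use (14). Since $e^{-m}Q$ is a probability measure,
$$
\Big(\int|v|\,e^{-m}\,dQ\Big)^2\le\int v^2e^{-m}\,dQ\le\frac{\mathcal E(v)}{4(\theta-1)} .
$$
This extends to $H$ by density. Apply (D3) with $g=2\sqrt{\theta-1}\,e^{-m}$.

### Step 4. The diffusion

By Steps 1 and 2, (D4) provides a properly associated process with paths continuous up to the lifetime. By conservativeness, the lifetime is almost surely infinite from quasi-every starting point. As usual, make the points of a properly exceptional set into traps. The resulting strong Markov process has continuous paths on $[0,\infty)$, so it is a Hunt diffusion on $\mathcal M$. Its semigroup is that of $\mathcal E$, so it is recurrent or transient as in Step 3. This proves Theorem C. ∎
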